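\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathbf{e}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Spatial interference from interacting condensates at arbitrarily large separation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the interference pattern of two condensates a large distance $d$ apart from the three-dimensional Gross-Pitaevskii equation, with error
bounds that hold for any fixed repulsion and are uniform in the expansion time. Condensates launched towards each other in an inverted parabola give
planar fringes of any chosen period, with visibility $1-O(1/d)$, in an asymptotically minimal time that grows only as $\ln d$. The known $\sinh$ law
for the period is proved to leading order. The mutual repulsion of the clouds does change it, at relative order $d^{-3}$, and we obtain the shift in
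closed form.
\end{abstract} \maketitle

Nearly thirty years after its first observation \cite{Andrews}, the interference of two expanding Bose-Einstein condensates (BECs) remains the most
direct way to image the phase of a matter wave. Its sensitivity to field gradients grows with the source separation $d$, but the fringes become finer
in proportion. Zawadzki \textit{et al.}\ \cite{Zawadzki} reached $0.25\,$mm with $30\%$ visibility, returning their clouds to $60\,\mu$m before
levitating them in an axial potential $-m\omega^2z^2/2$. They found the fringe period
\begin{equation}\label{sinh}
\lambda=\frac{h}{md}\,\frac{\sinh\omega t}{\omega},
\end{equation}
and concluded from one-dimensional calculations that repulsion leaves it unchanged. Here we prove that this potential can give fully resolved fringes
from interacting condensates at arbitrarily large separation, with visibility tending to one. The clouds must be launched towards each other, because
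release from rest fails beyond a finite separation. We also prove Eq.~(\ref{sinh}) to leading order in three dimensions, and find the amount by which
the mutual repulsion changes it.

Light-pulse interferometers now span half a metre \cite{Kovachy}, but recombine their arms with beamsplitters. Among Young-type interferometers, where
the clouds simply overlap, the levitated arrangement has reached $80\%$ resonant visibility at $d=45\,\mu$m \cite{Zhai}. Steering two wavepackets
together and inflating their fringes in an inverted potential was proposed for a single levitated particle \cite{Pino,Romero}, which has no mean field,
and we borrow that idea. The mean field is known to distort BEC fringes from simulation \cite{Rohrl}, from an exact one-dimensional solution
\cite{Liu} and from experiment \cite{Simsarian}, and its phase shifts have been estimated for Bragg interferometers \cite{Olshanii,Jamison}. The
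closest work is that of Burchianti \textit{et al.}\ \cite{Burchianti}. Their measurements and simulations show that mutual repulsion changes the phase
locally, and that models based on a centre-of-mass force give the wrong period. Superposition principles for nonlinear wavepackets have been proved in
semiclassical limits \cite{CFG,CF}, as has a mutual phase shift for the Hartree equation \cite{CarlesH}. We add control of the two-cloud pattern that
is uniform in time, and an explicit shift with a provably smaller remainder.

These results are theoretical, and we claim no new experimental record. They concern the Gross-Pitaevskii equation in an exactly quadratic potential,
for large $d$ with the clouds and the interaction strength fixed. The interaction need not be weak, but we do not evaluate the constants in the error
bounds, and they may be large for dense clouds. The bounds hold for every relative phase, so they cover both coherent splitting and the random phase of
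independent condensates.

We set $\hbar=m=1$ and fix a unit of length comparable to the size of one cloud. For $0\le t\le T$ the wavefunction, normalized to the atom number,
obeys
\begin{equation}\label{GP}
i\partial_t\psi=-\tfrac12\nabla^2\psi+\tfrac12\sum_{j=1}^3\kappa_j(t)x_j^2\,\psi+g|\psi|^2\psi,
\end{equation}
where $x_3=z$, $g=4\pi a$ and $a>0$ is the scattering length. Initially
\begin{equation}
\psi(\mathbf{x},0)=\sum_\pm e^{\mp iVz/2}f_\pm(\mathbf{x}\mp d\,\e/2).
\end{equation}
Here $\e$ is the axial unit vector and $V\ge0$ is the closing speed. The profiles $f_\pm$ are arbitrary smooth, rapidly decaying (Schwartz) functions.
We allow two kinds of potential.

(I) \emph{Weak lensing.} The $\kappa_j(t)$ are piecewise continuous, with $\kappa_3\le0$ and $\kappa_1,\kappa_2\le\Omega^2$, where $\Omega(1+T)\le3$.
The clouds then do not refocus radially. If $\Omega=0$, $T$ is unrestricted.

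(II) \emph{Static saddle.} The $\kappa_j$ are constant, $\kappa_3=-\omega^2<0$, and $\kappa_1$, $\kappa_2$ and $T$ are arbitrary. This includes
levitation with radial confinement.

Constants $C$, and those implied by $O(\cdot)$, may depend on $g$, on Schwartz seminorms of $f_\pm$, on the decay exponent $p$ used below, and in case
(II) on the $\kappa_j$. They do not depend on $d$, $T$, $V$, the relative phase, or the potential in case (I). We write $\jb{s}=(1+s^2)^{1/2}$.

It is convenient to use an expanding frame \cite{CastinDum,Carles11}. Call an axis \emph{guided} if it has $\kappa_j>0$ in case (II), and on such an
axis put $b_j=1$ and $H_j=(-\partial_j^2+\kappa_jy_j^2)/2$. On every other axis put $H_j=-\partial_j^2/2$, and let $\ddot b_j+\kappa_jb_j=0$ with
$b_j(0)=\dot b_j(0)=1$. With $y_j=x_j/b_j$ and $\Pi=b_1b_2b_3$, the substitution
\begin{equation}
\psi=\Pi^{-1/2}\exp\Big(i\sum_j\frac{\dot b_jx_j^2}{2b_j}\Big)\,v(\y,t)
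\end{equation}
turns Eq.~(\ref{GP}) into
\begin{equation}\label{lens}
i\partial_tv=Lv+\gamma|v|^2v,\quad L=\sum_j\frac{H_j}{b_j^2},\quad\gamma=\frac g\Pi .
\end{equation}
Let $w_\pm$ be the solution of Eq.~(\ref{lens}) that describes the cloud $f_\pm$ alone, released at rest at the origin. Let $B$ solve
$\ddot B+\kappa_3B=0$ with $B(0)=0$ and $\dot B(0)=1$, and define
\begin{equation}
W=d+V,\quad \tau=\int_0^t\frac{ds}{b_3^2}=\frac B{b_3},\quad\zeta=d-W\tau .
\end{equation}
Since $b_3\ge1+t$ we have $\tau\le t/(1+t)$. The separation of the clouds in the new frame is $\zeta$. The Galilean transformations
\begin{equation}
G_\pm\chi=e^{i(d^2-W^2\tau)/8\,\mp\, iWy_3/2}\,\chi(\y\mp\zeta\e/2)
\end{equation}
commute with $i\partial_t-L$ and with the nonlinearity. Thus $v_\pm=G_\pm w_\pm$ is the exact motion of either cloud in the absence of the other, and
$v=v_++v_-$ at $t=0$.

We measure errors in a norm suited to imaging. If $\hat\chi$ is the axial Fourier transform of $\chi$, put
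\begin{equation}
\begin{split}
M(k)&=\|(1+H_1+H_2)\hat\chi(\cdot,k)\|_{L^2(\mathbb{R}^2)},\\
\|\chi\|&=\|M\|_{L^1}+\|M\|_{L^2}.
\end{split}
\end{equation}
By Sobolev embedding, $C\|\chi\|^2$ bounds $|\chi|^2$ at every point. It also bounds the integral of $|\chi|^2$ along any radial line of sight, over
any radial plane, and over all space. The norm is unchanged by conjugation, axial translation, multiplication by $e^{iky_3}$, and the propagator
$U(t,s)$ of $L$. Young's inequality and the product estimate in $H^2(\mathbb{R}^2)$ give $\|\chi_1\chi_2\|\le C\|\chi_1\|\|\chi_2\|$. Norms of this
Wiener type were used for multiphase waves in Ref.~\cite{CDS}.

Our results follow from two estimates, valid for all sufficiently large $d$ and all $t\le T$. First, in both cases, for every $V\ge0$ and $p\ge3$,
\begin{equation}\label{first}
\|v-v_+-v_-\|\le C\int_0^T\gamma\,\jb{\zeta}^{-p}\,ds\le Cd^{-1/2}.
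\end{equation}
Second, in case (I) with $V\le V_0$, and with $C$ now also depending on $V_0$,
\begin{equation}\label{second}
\Big\|v-\sum_\pm G_\pm\big[(1-i\theta_\pm)w_\pm\big]\Big\|\le Cd^{-5/2},
\end{equation}
where the cross-phase shifts are
\begin{equation}\label{theta}
\theta_\pm(\y,t)=2\int_0^t\gamma(s)\,|w_\mp(\y\pm\zeta(s)\e,s)|^2\,ds .
\end{equation}
The terms $\theta_\pm w_\pm$ are $O(d^{-2})$. We shall also see that every Schwartz seminorm of $w_\pm$ stays below a constant. We describe the
consequences first and then give the proofs.

By Eq.~(\ref{first}), the scaled density $|v|^2$ equals $|v_+|^2+|v_-|^2$ plus the interference term
\begin{equation}\label{fringe}
2\,{\rm Re}\big[e^{iWy_3}\,\overline{w}_+(\y-\zeta\e/2)\,w_-(\y+\zeta\e/2)\big],
\end{equation}
up to $O(d^{-1/2})$. As in Ref.~\cite{Zawadzki}, we define the fringe phase by Fourier filtering, keeping the axial wavenumbers $|k-W|<W/2$. This
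filter does not increase $\|\cdot\|$, and it extracts the bracket in Eq.~(\ref{fringe}) with an additional error $O(d^{-p})$. The period is defined by
the mean slope of this phase over a fixed interval of $y_3$. The product $\overline w_+w_-$ is $O(\jb\zeta^{-p})$ and has bounded derivatives.
Wherever it is bounded away from zero we therefore have $\zeta=O(1)$, and the wavenumber in $z$ is $[W+O(1)]/b_3$. Since $W/b_3=(d-\zeta)/B$ and
$B\le b_3$,
\begin{equation}\label{period}
\lambda=\frac{2\pi B}{d}\,[1+O(1/d)] .
\end{equation}
For an inverted parabola $B=\omega^{-1}\sinh\omega t$, which proves Eq.~(\ref{sinh}) to leading order for every $g$ and $V$.

Release from rest cannot exploit this magnification at large $d$. For $V=0$, $\zeta$ is positive and decreasing, so Eqs.~(\ref{first}) and
(\ref{fringe}) bound the entire interference signal by $C\jb{\zeta(T)}^{-p}$ for every $p$. Now $\zeta(T)\ge d/(1+T)$ in all our potentials, so
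visible fringes need a time at least proportional to $d$. In a static inverted parabola $\tau\le1/(1+\omega)$, and hence
$\zeta\ge\omega d/(1+\omega)$ forever. The fringes then vanish faster than any power of $d$, however long one waits. Physically, an atom needs an
inward speed $\omega d/2$ to reach the top of the barrier.

A launch removes this limit. Take identical clouds, $f_-=e^{i\varphi}f_+$, in any static saddle. Choose a period $\Lambda$ and set, in laboratory
units,
\begin{equation}\label{launch}
T=\frac1\omega\,{\rm arsinh}\frac{m\omega\Lambda d}{h},\qquad V=\omega d\coth\omega T .
\end{equation}
Then $\zeta(T)=0$, so the clouds overlap completely, and $Wy_3=2\pi z/\Lambda$. With $n=|w_+(\y,T)|^2$, Eq.~(\ref{first}) gives
\begin{equation}\label{pattern}
|v|^2=2n\,[1+\cos(2\pi z/\Lambda+\varphi)]+O(d^{-1/2}).
\end{equation}
On the dark planes $v_++v_-$ vanishes, so there $|v|^2\le C/d$. The visibility is therefore $1-O(1/d)$ wherever $n$ is bounded away from zero. The same
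holds after integration along a radial line of sight, so no tomography is needed. The time $T$ grows as $\omega^{-1}\ln d$, and it cannot be improved.
Indeed, any potential of type (I) or (II) with $\kappa_3\ge-\omega^2$ has $B\le\omega^{-1}\sinh\omega T$ by Sturm comparison. By Eq.~(\ref{period}),
no such potential and no choice of $V$ gives visible fringes of period $\Lambda$ sooner than Eq.~(\ref{launch}), apart from a term $O(1/d)$.

As an illustration take $^{87}$Rb, $\Lambda=20\,\mu$m and the value $\omega=14\,$rad/s of Ref.~\cite{Zawadzki}. For $T=300\,$ms, about the duration of
that experiment, Eq.~(\ref{launch}) gives $d=0.55\,$mm and $V=7.6\,$mm/s. For $T=400\,$ms it gives $d=2.2\,$mm and $V=31\,$mm/s, whereas free flight
would allow $0.09\,$mm. A launch error $\delta V$ changes $\zeta(T)$ by less than $|\delta V|$, so the tolerance on $V$ does not shrink with $d$. The
cost is dilution. The final cloud length grows as $d$, so the number of atoms per fringe falls as $1/d$, and the potential must be parabolic over that
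length.

Equation~(\ref{second}) shows how repulsion changes the period. Consider identical clouds at complete overlap, $\zeta(T)=0$, in case (I) with
$V\le V_0$. The phase that each cloud acquires from its own mean field now cancels, and for $g=0$ the period would be exactly $2\pi B/d$. For bounded
$\y$, with $n$ bounded away from zero, the fringe phase is $Wy_3+\varphi+\Theta+O(d^{-5/2})$, where
\begin{equation}\label{Theta}
\Theta=2\int_0^T\gamma\,[\,n(\y+\zeta\e)-n(\y-\zeta\e)\,]\,ds .
\end{equation}
We have replaced $|w_\pm(s)|^2$ by $n$ in Eq.~(\ref{theta}), which costs $O(d^{-3})$ as shown below. Put
\[
\mu=\gamma b_3^2=\frac{gb_3}{b_1b_2},\qquad S=n(\y+\zeta\e)+n(\y-\zeta\e).
\]
Since $\dot\zeta=-W/b_3^2$, we have $\partial_3\Theta=-(2/W)\int_0^T\mu\dot S\,ds$. Integrating by parts, with $S(0)=O(d^{-p})$, gives the relative
change of period
\begin{equation}\label{shift}
\frac{\delta\lambda}{\lambda}=\frac{2}{W^2}\Big[2\mu(T)\,n(\y)-\int_0^T\dot\mu\,S\,ds\Big].
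\end{equation}
Averaged over a fixed interval of $y_3$, this is correct to $O(d^{-7/2})$.

In free flight $b_j=1+s$, $T=d/V$ and $\mu=g(\zeta+V)/W$, so the integral can be done. Up to $O(1/d)$, $n$ is then the final velocity distribution
$n(\mathbf u)$ of one cloud released alone. Writing $n_\perp=\int n\,du_z$ and restoring units,
\begin{equation}\label{closed}
\frac{\delta\lambda}{\lambda}=\frac{8\pi a\hbar^2}{m^2d^3}\,\big[\,n_\perp(\mathbf u_\perp)+2V\,n(\mathbf u)\,\big].
\end{equation}
This includes the far field of clouds released from rest ($V=0$, $T\to\infty$). There the fringes remain equally spaced along each axial line,
whatever the cloud shape, but are wider on the denser lines. The row-by-row measurements of Ref.~\cite{Burchianti} show the same trend, although for
clouds that were not well separated.

The shift persists in the inverted parabola. Let the radial motion be free, and fix $\omega d$ and $\omega T\le1.9$ as $d$ grows, so that $V$ is
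fixed. Then $b_3\propto\sinh(\omega s+{\rm artanh}\,\omega)$, and for large $d$
\[
\dot b_3/b_3\le\omega\coth[\omega(1+s)]\le2/(1+s),
\]
because $x\coth x<2$ for $0<x\le1.91$. Hence $\dot\mu\le0$, and Eq.~(\ref{shift}) is at least $4gn/[W^2(1+T)]$. This is of order $d^{-3}$ and exceeds
the error, so repulsion strictly lengthens the period (\ref{sinh}). For a rough scale, take a Thomas-Fermi cloud of $N=2.5\times10^5$ atoms with
$a=5.3\,$nm and radial edge speed $u_0=3.6\,$mm/s. Then $n_\perp(0)=5N/(2\pi u_0^2)$, and Eq.~(\ref{closed}) with $V=0$ gives about
$(10\,\mu{\rm m}/d)^3$. At $60\,\mu$m this is only $0.5\%$, consistent with its not being noticed in Ref.~\cite{Zawadzki}.

We now turn to the proofs, beginning with the Schwartz bounds on one cloud, $w=w_\pm$. The tools are standard \cite{GV,Carles05,Carles11}, but we give
the argument because we need uniform constants. In case (I) put $\sigma=\sin[\Omega(1+t)]/\sin\Omega$, or $\sigma=1+t$ if $\Omega=0$. Then
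$(1+t)/C\le\sigma\le1+t$ and $|\dot\sigma|\le C$. The Wronskian $\dot b_j\sigma-b_j\dot\sigma$ is initially nonnegative and has derivative
$(\Omega^2-\kappa_j)b_j\sigma$, so $b_j/\sigma$ is nondecreasing. Likewise $b_3/(1+t)$ is nondecreasing. In case (II) every $b_j$ is nondecreasing,
$b_j\ge1+t$ on unguided axes, and $\dot b_3/b_3\ge\min(1,\omega)$. In both cases the time integrals of $\gamma$, of $\Pi^{-1/2}$ and of the unguided
$b_j^{-2}$ are therefore at most $C$.

Let $\|\cdot\|_q$ denote the $L^q$ norm. Put $E_j=b_j^{-2}\int\overline wH_jw\ge0$, $P=\gamma\|w\|_4^4/2$ and $E=P+\sum_jE_j$. Only the explicit time
dependence of Eq.~(\ref{lens}) changes $E$, so
\begin{equation}
\dot E=-\sum_j(\dot b_j/b_j)(2E_j+P).
\end{equation}
In case (I) this gives
\[
\frac{d}{dt}(\sigma^2E)\le-\sigma\dot\sigma P\le\max(-\dot\sigma/\sigma,0)\,\sigma^2E .
\]
The maximum has integral at most $\ln(1/\sin3)$, so $P\le C(1+t)^{-2}$. In case (II), $\dot E\le-\min(1,\omega)P$, so $P\le C$ and $\int P\,dt\le C$.

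Let $B_j(t,s)$ solve $\ddot B_j+\kappa_jB_j=0$ with zero value and unit slope at $t=s$. The Gaussian kernel of $U(t,s)$ has modulus
$\prod_j|b_j(t)b_j(s)/(2\pi B_j)|^{1/2}$. Interpolating with unitarity gives
\begin{equation}
\|U(t,s)\chi\|_4\le[\Pi(t)\Pi(s)]^{1/4}K(t,s)\,\|\chi\|_{4/3},
\end{equation}
where $K=|B_1B_2B_3|^{-1/4}$. Define
\[
X=\Pi^{-1/4}\Big(\|w\|_4+\|\nabla w\|_4+\sum_{\rm guided}\|y_jw\|_4\Big).
\]
The propagator commutes with $\partial_j$ on unguided axes. On guided axes it mixes $\partial_j$ and $y_j$ with bounded coefficients. We apply
Duhamel's formula, bounding the linear term by Sobolev embedding and the cubic term by H\"older's inequality:
\begin{align}
X(t)&\le C+C\int_0^tKP^{1/2}X\,ds\nonumber\\
&\le C+C\,J^{5/6}\Big(\int_0^tP^{3/2}X^6\,ds\Big)^{1/6},\label{X}
\end{align}
with $J=\int_0^tK^{6/5}P^{3/10}ds$. In case (I), Sturm comparison gives $B_j\ge\Omega^{-1}\sin\Omega(t-s)\ge(t-s)/C$, so
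\[
J\le C\int_0^t(t-s)^{-9/10}(1+s)^{-3/5}ds\le C .
\]
In case (II), $K^{6/5}$ depends only on $t-s$. It has a singularity of power $9/10$ at zero and singularities of power at most $3/5$ at the radial
foci, which recur periodically on each guided axis. It also contains the exponentially decaying factor $B_3^{-3/10}$. So again $J\le C$. Since
$P^{3/2}$ is integrable in both cases, Gronwall's inequality applied to the sixth power of Eq.~(\ref{X}) gives $X\le C$. Sobolev embedding then yields
$\gamma\|w\|_\infty^2\le C\Pi^{-1/2}$, which is integrable.

For the higher seminorms let $\mathcal H=-\nabla^2+\sum_jc_jy_j^2$, with $c_j=\kappa_j$ on guided axes and $c_j=1$ otherwise. The norm
$\|\mathcal H^lw\|_2$ is equivalent to $\|w\|_{H^{2l}}+\||\y|^{2l}w\|_2$. The guided $H_j$ commute with $\mathcal H$, and the others satisfy
$\|[\mathcal H^l,H_j]w\|_2\le C_l\|\mathcal H^lw\|_2$. Moser's product inequality therefore gives
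\[
\frac{d}{dt}\|\mathcal H^lw\|_2\le C_l\Big(\gamma\|w\|_\infty^2+\!\!\sum_{\rm unguided}\!\!b_j^{-2}\Big)\|\mathcal H^lw\|_2 .
\]
The coefficient is integrable, so all these norms stay bounded. This proves the Schwartz bounds, and also shows that the local solution extends to
$[0,T]$. In case (I), Eq.~(\ref{lens}) further gives $\partial_tw=O((1+t)^{-2})$ in every seminorm.

Both two-cloud estimates use the same stability argument. Suppose that $\tilde v(0)=v(0)$ and $\|\tilde v\|\le C$, and define
\[
R=(i\partial_t-L)\tilde v-\gamma|\tilde v|^2\tilde v,\quad \rho=\sup_{t\le T}\Big\|\int_0^tU(0,s)R\,ds\Big\| .
\]
As long as $\|v-\tilde v\|\le1$, Duhamel's formula and the product estimate give
\[
\|v-\tilde v\|\le\rho+C\int_0^t\gamma\,\|v-\tilde v\|\,ds .
\]
Since $\gamma$ is integrable, $\|v-\tilde v\|\le C\rho$. If $\rho$ is small, continuity extends both $v$ and this bound to all of $[0,T]$.

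To prove Eq.~(\ref{first}) take $\tilde v=v_++v_-$, for which
\begin{equation}\label{R}
R=-\gamma\sum_\pm\big(2|v_\mp|^2v_\pm+v_\pm^2\overline v_\mp\big).
\end{equation}
Each term is an axial plane wave times a product of Schwartz functions whose centres differ by $\zeta\e$. Hence $\|R\|\le C\gamma\jb\zeta^{-p}$. While
$b_3\le W^{1/2}$ we change variable using
\[
\gamma\,ds=\frac{gb_3}{b_1b_2W}\,|d\zeta|\le CW^{-1/2}|d\zeta| .
\]
As $\zeta$ is monotonic, these times contribute at most $CW^{-1/2}$ to $\int\gamma\jb\zeta^{-p}ds$. Once $b_3>W^{1/2}$, we have
$\gamma\le CW^{-1/2}(1+s)^{-2}$ in case (I), while in case (II) $\gamma\le g/b_3$ decays exponentially. These times also contribute at most
$CW^{-1/2}$. Since $W\ge d$, Eq.~(\ref{first}) follows.

To prove Eq.~(\ref{second}) put $\xi=\jb{d/(1+t)}$. Because $\zeta+V=W(1-\tau)\ge d/(1+t)$ and $V\le V_0$, we have $\xi\le C\jb\zeta$. The
substitution $u=d/(1+t)$ shows that
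\begin{equation}\label{int}
\int_0^\infty(1+t)^{-\alpha}\xi^{-p}\,dt\le Cd^{\,1-\alpha},\qquad p\ge\alpha>1 .
\end{equation}
Let $\delta_\pm=-i\theta_\pm w_\pm$. By Eq.~(\ref{theta}) this too is an integral of products of displaced Schwartz functions. Now
$\gamma\le C(1+t)^{-3}$ and $\xi$ is decreasing, so every seminorm of $\delta_\pm$ is at most
\begin{equation}\label{delta}
C\int_0^t(1+s)^{-3}\xi^{-5}\,ds\le Cd^{-2}\xi(t)^{-2}.
\end{equation}
Take $\tilde v=\sum_\pm G_\pm(w_\pm+\delta_\pm)$. We have
\[
(i\partial_t-L)\delta_\pm=(\partial_t\theta_\pm)w_\pm+\theta_\pm\partial_tw_\pm-L\delta_\pm .
\]
After $G_\pm$ is applied, the first term cancels $2\gamma|v_\mp|^2v_\pm$ in Eq.~(\ref{R}) exactly. The other two terms, and all cubic terms containing
$\delta_\pm$, are $O((1+t)^{-2}d^{-2}\xi^{-2})$ by the estimate (\ref{delta}). By Eq.~(\ref{int}) they contribute $O(d^{-3})$ to $\rho$. Similarly,
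$w_\pm(s)-w_\pm(T)=O((1+s)^{-1})$, so Eq.~(\ref{int}) with $\alpha=4$ justifies the replacement made in Eq.~(\ref{Theta}).

Only the four-wave mixing terms $\gamma v_\pm^2\overline v_\mp$ remain. They are as large as the cross-phase terms, but they oscillate. The two signs
are treated alike, so put $F=w_+(\y-\zeta\e/2)^2\,\overline w_-(\y+\zeta\e/2)$. Galilean covariance gives
\begin{equation}
U(0,s)\big[v_+^2\overline v_-\big]=e^{id^2/8-3iWy_3/2}\,e^{iW^2\tau}\,Q,
\end{equation}
where $Q(\y,s)=[U(0,s)F](\y-3W\tau\e/2)$. The first factor does not depend on $s$ and does not affect the norm. From the bounds on $w_\pm$ and
$\partial_tw_\pm$,
\[
\|Q\|\le C\xi^{-p},\quad\|\partial_sQ\|\le C\big[Wb_3^{-2}+(1+s)^{-2}\big]\xi^{-p}.
\]
We must bound $\int_0^t\gamma e^{iW^2\tau}Q\,ds$. Recall that $\beta=b_3/(1+s)$ is nondecreasing. At times when $\beta>d^{1/2}$ we have
$\gamma\le Cd^{-1/2}(1+s)^{-3}$, and Eq.~(\ref{int}) bounds their contribution by $Cd^{-5/2}$. On the initial interval where $\beta\le d^{1/2}$ we use
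\[
\gamma e^{iW^2\tau}=\frac{\mu}{iW^2}\,\partial_se^{iW^2\tau}
\]
and integrate by parts. That contribution is at most
\begin{equation}\label{parts}
W^{-2}\Big[2\sup\mu\|Q\|+\int\big(|\dot\mu|\,\|Q\|+\mu\|\partial_sQ\|\big)ds\Big].
\end{equation}
Write $\mu=g\beta q\nu$, with $q=\sigma^2/(b_1b_2)$ and $\nu=(1+s)/\sigma^2$. The factor $q$ is nonincreasing from $1$, so $\beta q$ is at most
$d^{1/2}$ and has total variation at most $2d^{1/2}$. Also $\nu/\xi\le C/d$, and $|\dot\nu|\le C(1+s)^{-2}$ gives $\int|\dot\nu|\xi^{-p}ds\le C/d$.
The first two terms in the bracket of Eq.~(\ref{parts}) are therefore $O(d^{-1/2})$. The third is at most
\[
C\big(W+d^{1/2}\big)\int(1+s)^{-3}\xi^{-p}\,ds\le C/d .
\]
Thus $\rho\le Cd^{-5/2}$, which completes the proof of Eq.~(\ref{second}).

Within mean-field theory, then, repulsion sets no upper limit on the separation in a Young-type BEC interferometer. The practical limits come from atom
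number, field quality and launch control, and Eq.~(\ref{launch}) suggests that millimetre separations are worth attempting with existing levitation
potentials. Equation~(\ref{closed}) predicts a systematic shift from the velocity distribution of a single cloud, with no fitted parameter, and could
be tested through its dependence on $d$ and on radial position. It would be useful to extend the bounds to interactions that grow with $d$, where the
cross phase can reach a radian, and to arrays of more than two condensates.

\end{document}
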